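\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\RCD}{RCD}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Horoconvex Boundary and Finite Inradius Force Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

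\begin{abstract}
We settle the counterpart of M.~Li's compactness conjecture for a negative lower Ricci bound. A complete $n$-manifold with $\Ric\ge-(n-1)$ whose boundary has second fundamental form $h\ge k>1$ is compact and has finite fundamental group. At the threshold $h\ge1$ this conclusion holds exactly when the inradius is finite. The proof combines the Bochner formula for Neumann potentials with a trace inequality that singles out the normal derivative.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds and statements.}
The Bonnet--Myers theorem turns positive curvature into compactness. When a manifold has boundary, convexity of the boundary can supply the positivity. Yan--Zhu \cite{YZ} recently proved a theorem of this kind, conjectured by M.~Li \cite{Li}: a complete manifold with $\Ric\ge0$ and uniformly convex boundary is compact. Fujitani \cite{Fu} gave a second proof, which also bounds the diameter.

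This paper asks how much negative Ricci curvature a convex boundary can overcome. Hyperbolic space suggests the answer. By a theorem of Currier \cite{Cu}, a complete connected hypersurface of $\mathbb H^n$ with all principal curvatures at least $1$ is compact unless it is a horosphere. The intrinsic problem reads as follows.

\begin{question}\label{q}
Let $(M^n,g)$ be complete with nonempty boundary. Suppose that $\Ric\ge-(n-1)$ and that the second fundamental form of $\partial M$ satisfies $h\ge k$ for a constant $k>1$. Must $M$ be compact, with finite fundamental group?
\end{question}

Under these hypotheses the inradius is at most $\coth^{-1}k$; see Kasue \cite{Ka} and Li--Wei \cite{LW}. Li--Wei also characterize equality, but they have to assume that $\partial M$ is compact. On the topological side, X.~Wang \cite[Section 3]{Wa} showed that $H^1(M;\mathbb R)=0$ when $M$ is compact and $h>(n-1)/\sqrt{2(n-2)}$, and suggested that $h>1$ should be enough. Question~\ref{q} is the Bonnet--Myers statement behind that suggestion. To our knowledge it has been open in every dimension $n\ge3$. The arguments of \cite{YZ,Fu} do not apply to it, since they rest on estimates that fail when volume can grow or decay exponentially.

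All manifolds below are smooth and connected, with $n\ge2$. We write $\nu$ for the outward unit normal and $h(X,Y)=\langle\nabla_X\nu,Y\rangle$, so that a horoball in $\mathbb H^n$ has $h=1$. The boundary is \emph{horoconvex} if $h\ge1$. We put
\[
\rho=\operatorname{dist}(\cdot,\partial M),\qquad R=\sup_M\rho,
\]
and call $R$ the inradius. Our main theorem treats the threshold case itself.

\begin{theorem}\label{thm:main}
Let $(M^n,g)$ be a complete Riemannian manifold with nonempty boundary such that
\[
\Ric\ge-(n-1),\qquad h\ge1.
\]
Then $M$ is compact if and only if $R<\infty$. In that case $\pi_1(M)$ is finite, and
\[
\diam M\le e^{C(n)(1+R)}.
\]
\end{theorem}

Only the diameter bound needs proof. It gives compactness by completeness. The universal cover has the same inradius and the same curvature bounds, so it is compact as well, and $\pi_1(M)$ is finite. Inserting $R\le\coth^{-1}k=\frac12\log\frac{k+1}{k-1}$, we answer Question~\ref{q}.

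\begin{corollary}\label{cor:main}
Let $(M^n,g)$ be complete with nonempty boundary, $\Ric\ge-(n-1)$ and $h\ge k>1$. Then $M$ is compact and $\pi_1(M)$ is finite. If $k\le2$, then $\diam M\le C(n)(k-1)^{-C(n)}$.
\end{corollary}

After scaling, Corollary~\ref{cor:main} contains the theorem of Yan--Zhu. It also removes the compactness hypothesis from the rigidity theorem of Li--Wei when the bound is placed on $h$.

\begin{remark}
The horoball shows that $k>1$ is needed in Corollary~\ref{cor:main}. In Theorem~\ref{thm:main}, the condition $h\ge1$ cannot be relaxed to $h\ge k$ for any $k<1$. For $n\ge4$ the diameter really can be exponential in $R$, and a negative power of $k-1$. It is therefore not controlled by the model ball, whose diameter is $\log\frac{k+1}{k-1}$. The examples are in Appendix~\ref{app:ex}. We do not determine the optimal exponents.
\end{remark}

\subsection{Strategy and proof outline.}
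We take our main idea from \cite{YZ}. For a potential with Neumann condition, the Bochner formula produces the boundary term $h(\nabla u,\nabla u)$. A trace Poincar\'e inequality along the normal geodesics carries this term into the interior. The resulting energy bound then contradicts conservation of flux. We use the Bochner formula with weights, in place of the level set monotonicity formulas of \cite{YZ}.

Two difficulties are new. The first is that the boundary term must now pay for the negative Ricci term, and on a horoball it does so with nothing to spare. Weights depending on $\rho$, a device used for example in \cite{Ch,Wa}, are part of the remedy. In addition we apply the trace inequality to a function of both $|\nabla u|$ and $u_\rho=\langle\nabla u,\nabla\rho\rangle$. This is possible because the derivative of $u_\rho$ along a normal geodesic does not involve $\nabla^2\rho$. With the right function, the Bochner and trace integrands add up to a nonnegative expression. Finite inradius then makes the inequality strict (Theorem~\ref{thm:trace}). A first application, following the scheme of \cite{Fu}, is a gap in the Neumann spectrum.

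The second difficulty is that a spectral gap does not exclude funnels or cusps. To exclude them we need an inequality that is homogeneous of degree one in the potential, as the flux is. We prove
\begin{equation}\label{eq:intro}
\int\eta^2\di\mu\le e^{C(n)(1+R)}\int|\nabla\eta|^2\di\mu
\end{equation}
for cutoff functions $\eta$ and a suitable energy measure $\mu$. The proof divides into two cases.

If $n\ne3$, we take $\di\mu=|\nabla u|\di V$, where $u$ is harmonic for $n=2$ and solves $\Delta u=u_\rho$ for $n\ge4$. The Bochner formula is used for $|\nabla u|$ in place of $|\nabla u|^2$, as in \cite{St}.

If $n=3$, that computation leaves a negative remainder. We take instead $\di\mu=u^{-1}|\nabla u|^2\di V$ for a positive harmonic $u$. The sharp gradient estimate confines $\nabla\log u$ to a ball of radius $2$, and on this ball we construct the required function as a minimum of two polynomials.

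In both cases \eqref{eq:intro} forces $\mu$ to be exponentially small in the middle of a long annulus, by the argument of Agmon \cite{Ag}; compare Li--Wang \cite{LiWang}. Since the flux through the annulus is conserved, every large ball then carries a function with very small Rayleigh quotient. Two disjoint such balls would violate the spectral gap.

Section~\ref{sec:tools} contains the spectral gap and the construction of the potential. Section~\ref{sec:high} treats $n\ne3$, and Section~\ref{sec:three} treats $n=3$. The trace inequality is proved in Appendix~\ref{app:trace}.

\section{Neumann potentials and the spectral gap}\label{sec:tools}

Assume the hypotheses of Theorem~\ref{thm:main} and $R<\infty$. Put
\[
m=n-1,\qquad D=2(1+R),\qquad N=\nabla\rho.
\]
The letter $C$ denotes constants depending only on $n$. Open subsets of $M$ may contain boundary points, and unmarked integrals are taken with respect to volume.

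\subsection{Normalization and the trace inequality}
Let $\kappa=1-e^{-C_1D}\in(\frac12,1)$, where $C_1=C_1(n)\ge1$ is fixed below. Replacing $g$ by $\kappa^{-2}g$, which increases distances by a factor less than $2$, we arrange that
\begin{equation}\label{eq:norm}
\Ric\ge-m\kappa^2,\qquad h\ge\kappa,\qquad\rho\le D.
\end{equation}
It suffices to prove $\diam M\le e^{CD}$ for this metric. A complete manifold with convex boundary and $\Ric\ge-m\kappa^2$ is an $\RCD(-m\kappa^2,n)$ space, by Han \cite{Han}. In particular the Bishop--Gromov inequality holds on $M$.

A \emph{ray} is a geodesic leaving $\partial M$ orthogonally, up to its cut point. The rays cover $M$ up to a null set, and $\rho$ is smooth near them; see \cite{Sa}. We write $\partial_\rho$ for differentiation along rays. Since $\nabla_NN=0$,
\[
\partial_\rho f_\rho=\nabla^2f(N,N).
\]

\begin{definition}
A locally bounded function $F$ on an open set $\Omega\subset M$ is \emph{radially regular} if it is locally absolutely continuous on almost every ray, including its initial point, and $\partial_\rho F\in L^1_{\rm loc}(\Omega)$.
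\end{definition}

\begin{theorem}\label{thm:trace}
For each $C_0\ge1$ there is $C_1=C_1(n,C_0)\ge1$ with the following property. Assume \eqref{eq:norm} with $D\ge2$ and $0<1-\kappa\le e^{-C_1D}$. On an open set $\Omega$, let $\Theta,F\ge0$ be radially regular. Let the functions $\cB$ and $G\ge0$ and the vector field $Y$ be locally integrable, and put
\[
\cQ=\cB+G+mF-\partial_\rho F.
\]
Suppose that:
\begin{enumerate}
\item[(a)] for every Lipschitz $\zeta\ge0$ with compact support in $\Omega$,
\[
\int\big(\zeta\cB+\langle\nabla\zeta,Y\rangle\big)\le-\kappa\int_{\partial M}\zeta\Theta\di\sigma;
\]
\item[(b)] $F\le C_0\Theta$ in $\Omega$, and $F\le\Theta$ on $\partial M\cap\Omega$;
\item[(c)] almost everywhere, $\cQ\ge0$ and
\[
|Y|+|\partial_\rho\Theta|\le C_0\big(\Theta+\sqrt{\Theta\cQ}\big),\qquad
|\partial_\rho F|\le C_0\big(F+\sqrt{\Theta\cQ}\big).
\]
\end{enumerate}
Then every Lipschitz $\eta$ with compact support in $\Omega$ satisfies
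\[
\int\eta^2\Theta\le e^{C_1D}\int\big(|\nabla\eta|^2\Theta+\eta^2G\big).
\]
\end{theorem}

In each of our three applications $C_0$ depends only on $n$, and not on $\kappa$. We take the largest of these values; this fixes $C_1$ and $\kappa$. We also put $K=e^{(C_1+2)D}$.

Hypothesis (a) will come from the Bochner formula. If $f$ is smooth and $\partial_\nu f=0$, then $\nabla^2f(\nabla f,\nu)=-h(\nabla f,\nabla f)$ on $\partial M$. Hence, for compactly supported Lipschitz $W$,
\begin{multline}\label{eq:bochner}
\int W\big(|\nabla^2f|^2+\Ric(\nabla f,\nabla f)+\langle\nabla f,\nabla\Delta f\rangle\big)+\int\nabla^2f(\nabla f,\nabla W)\\
=-\int_{\partial M}Wh(\nabla f,\nabla f)\di\sigma.
\end{multline}
Set $X=\nabla^2f(\nabla f)-(\Delta f)\nabla f$. One integration by parts gives a weighted form of Reilly's formula \cite{Re}:
\begin{equation}\label{eq:reilly}
\int W\big(|\nabla^2f|^2-(\Delta f)^2+\Ric(\nabla f,\nabla f)\big)+\int\langle\nabla W,X\rangle
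=-\int_{\partial M}Wh(\nabla f,\nabla f)\di\sigma.
\end{equation}
Formula \eqref{eq:reilly} extends to $f\in W^{2,p}_{\rm loc}$ with $\partial_\nu f=0$ and compactly supported $W\in W^{1,p}$, where $p>n$. Indeed, even reflection and mollification in Fermi charts approximate $f$ in $W^{2,p}_{\rm loc}$ by smooth functions with the same boundary condition.

Now let $W\ge0$ lie in $W^{1,p}_{\rm loc}$, and apply \eqref{eq:reilly} to $\zeta W$. Since $\Ric\ge-m$ and $h\ge\kappa$, hypothesis (a) holds for
\begin{equation}\label{eq:data}
\Theta=W|\nabla f|^2,\qquad Y=WX,\qquad
\cB=W\big(|\nabla^2f|^2-(\Delta f)^2-m|\nabla f|^2\big)+\langle\nabla W,X\rangle.
\end{equation}

\subsection{Spectral gap}

\begin{proposition}\label{prop:gap}
There are no two nonzero functions $\psi_1,\psi_2\in W^{1,2}(M)$ with disjoint supports such that $\int|\nabla\psi_i|^2<\frac1{2K}\int\psi_i^2$ for $i=1,2$.
\end{proposition}

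\begin{proof}
Let $f$ be smooth with $\partial_\nu f=0$. Use \eqref{eq:data} with
\[
W=e^{-2\rho},\qquad F=W\big(|\nabla f|^2+f_\rho^2\big),\qquad G=W(\Delta f)^2.
\]
Then
\begin{align*}
(\cB+G)/W&=|\nabla^2f|^2-m|\nabla f|^2-2\nabla^2f(\nabla f,N)+2f_\rho\Delta f,\\
(mF-\partial_\rho F)/W&=(m+2)\big(|\nabla f|^2+f_\rho^2\big)-2\nabla^2f(\nabla f,N)-2f_\rho\nabla^2f(N,N).
\end{align*}
In an orthonormal frame $N,e_1,\dots,e_m$, the sum is
\[
\cQ/W=(f_{NN}-2f_\rho)^2+2\sum_i(f_{Ni}-f_i)^2+\sum_{i,j}(f_{ij}+f_\rho\delta_{ij})^2.
\]
Thus $\cQ\ge0$ and $|\nabla^2f|\le C(|\nabla f|+\sqrt{\cQ/W})$. Each of $|Y|$, $|\partial_\rho\Theta|$ and $|\partial_\rho F|$ is at most $CW|\nabla f|(|\nabla f|+|\nabla^2f|)$. Moreover $\Theta\le F\le2\Theta$, and $F=\Theta$ on $\partial M$. So (b) and (c) hold, and Theorem~\ref{thm:trace} gives
\begin{equation}\label{eq:gap}
\int\eta^2|\nabla f|^2\le K\int\big(|\nabla\eta|^2|\nabla f|^2+\eta^2(\Delta f)^2\big).
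\end{equation}

Let $f$ belong to the spectral subspace of the Neumann Laplacian for $[0,\frac1{2K}]$. By elliptic regularity $f$ is smooth with $\partial_\nu f=0$, and $\|\Delta f\|_2^2\le\frac1{2K}\|\nabla f\|_2^2$. By completeness we may let $\eta\to1$ in \eqref{eq:gap} with $\sup|\nabla\eta|\to0$. This gives $\nabla f=0$. The spectral subspace therefore has dimension at most one. If $\psi_1,\psi_2$ existed, the projection onto it would be injective on their span, which is impossible.
\end{proof}

\subsection{Existence of the Neumann potential}\label{sec:potential}
Set $c=0$ if $n\le3$ and $c=1$ if $n\ge4$. Fix $p\in M$ and $L\ge20$ such that some point of $M$ has distance greater than $L$ from $p$. Write $d=\operatorname{dist}(p,\cdot)$ and $B_s=\{d<s\}$, and let
\[
\mathcal A=\{\varphi\in W^{1,2}(M):\ \varphi=1\text{ a.e.\ on }B_1,\ \varphi=0\text{ a.e.\ on }M\setminus B_L\}.
\]
By truncation and the direct method, $\int e^{-c\rho}|\nabla\varphi|^2$ has a minimizer $u\in\mathcal A$ with $0\le u\le1$. The minimum $E$ is positive because $M$ is connected. The Euler--Lagrange equation is the flux identity
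\begin{equation}\label{eq:flux}
\int e^{-c\rho}\langle\nabla u,\nabla\varphi\rangle=E\qquad\text{for all }\varphi\in\mathcal A.
\end{equation}
The weight $e^{-c\rho}$ is Lipschitz. So on $\Omega=\{1<d<L\}$, elliptic regularity shows that $u$ is locally in $W^{2,p'}$ up to $\partial M$ for all $p'<\infty$, with
\begin{equation}\label{eq:pde}
\Delta u=c\,u_\rho\quad\text{in }\Omega,\qquad\partial_\nu u=0\quad\text{on }\partial M\cap\Omega.
\end{equation}
If $c=0$, then $u$ is smooth in $\Omega$. We define
\[
t=\frac{|B_1|}{4|B_L|},\qquad I=\int\frac{|\nabla u|^2}{u+t},\qquad V=\int_{B_L}(u+t),\qquad U=\Big\{\frac L2\le d\le\frac L2+1\Big\}.
\]

\begin{lemma}\label{lem:flux}
We have $E\le\int_U|\nabla u|$ and $I\le Ce^DLE$. Moreover, there is a nonzero $\psi\in W^{1,2}(M)$ supported in $\{d\le L\}$ with $\int|\nabla\psi|^2\le\frac IV\int\psi^2$.
\end{lemma}

\begin{proof}
For the first claim, take $\varphi=\min\{1,(\frac L2+1-d)_+\}$ in \eqref{eq:flux}. For the second, take $\varphi=\log(1+u/t)/\log(1+1/t)$. This gives $e^{-D}I\le E\log(1+1/t)$, and $\log(1+1/t)\le CL$ by Bishop--Gromov.

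Finally let $\psi=\sqrt{u+t}-\sqrt t$. Then $\int|\nabla\psi|^2=I/4$ and $\psi^2\ge\frac12(u+t)-t$. Since $V\ge|B_1|$, we get $\int\psi^2\ge\frac12V-\frac14|B_1|\ge\frac14V$.
\end{proof}

\begin{lemma}\label{lem:agmon}
Let $r\ge1$ and $L\ge\max\{20r,8\sqrt K\}$. Let $\mu$ be a finite absolutely continuous measure on $B_L$ such that $\int\eta^2\di\mu\le K\int|\nabla\eta|^2\di\mu$ for all Lipschitz $\eta$ with compact support in $\{3r<d<L-3r\}$. Then
\[
\mu(U)\le4e^{-L/(4\sqrt K)}\mu(B_L).
\]
\end{lemma}

\begin{proof}
Take $\eta=(e^{a\ell}-1)_+$, where $a=1/(2\sqrt K)$ and $\ell=\min\{d,L-d\}-4r$. Then $K|\nabla\eta|^2\le\frac12(\eta^2+1)$, so $\int\eta^2\di\mu\le\mu(B_L)$. On $U$ we have $\ell\ge L/4$. As $aL\ge4$, it follows that $\eta\ge\frac12e^{aL/4}$ there.
\end{proof}

\section{The case \texorpdfstring{$n\ne3$}{n different from 3}}\label{sec:high}

\begin{proposition}\label{prop:high}
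If $n\ne3$ and \eqref{eq:norm} holds with $\kappa$ as chosen above, then $\diam M\le e^{CD}$.
\end{proposition}

We first establish \eqref{eq:intro} for the measure $|\nabla u|\di V$.

\subsection{Energy inequality}

\begin{theorem}\label{thm:high}
Let $n\ne3$, and let $u$ be the potential of Section~\ref{sec:potential}. For every Lipschitz $\eta$ with compact support in $\Omega$,
\[
\int\eta^2|\nabla u|\le K\int|\nabla\eta|^2|\nabla u|.
\]
\end{theorem}

\begin{proof}
Write $s=|\nabla u|$ and fix $\delta>0$. Use \eqref{eq:data} with $f=u$ and
\[
W=\frac{e^{-\rho}}{\max\{s,\delta\}},\qquad F=W\big(s^2+c\,u_\rho^2\big).
\]
The functions $\Theta$ and $F$ are radially regular, by Fubini's theorem in Fermi coordinates. We have $\Theta\le F\le2\Theta$, with $F=\Theta$ on $\partial M$, so (b) holds. Each of $|Y|$, $|\partial_\rho\Theta|$ and $|\partial_\rho F|$ is at most $CWs(s+|\nabla^2u|)$. To verify (c), it is therefore enough to choose $G$ so that
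\begin{equation}\label{eq:goal}
\cQ\ge0,\qquad|\nabla^2u|\le C\big(s+\sqrt{\cQ/W}\big).
\end{equation}

\textbf{Case I: $s\le\delta$.} Almost everywhere on this set, $\nabla W=-WN$. Since $|\Delta u|\le s$ by \eqref{eq:pde},
\[
\cB+mF-\partial_\rho F\ge W\big(|\nabla^2u|^2-Cs|\nabla^2u|-Cs^2\big).
\]
We set $G=C\Theta$ here, with $C$ so large that $\cQ\ge\frac12W|\nabla^2u|^2$. Then \eqref{eq:goal} holds, and $G\le C\delta$.

\textbf{Case II: $s>\delta$.} Here we set $G=0$, and put
\[
e=\nabla u/s,\qquad z=\langle e,N\rangle,\qquad A=\nabla^2u/s.
\]
Then $\tr A=cz$, $\nabla W=-W(N+Ae)$ and $X=s^2(Ae-cze)$. Using $c^2=c$, we find
\begin{align*}
\cB/\Theta&=|A|^2-|Ae|^2-m-A(e,N)+czA(e,e),\\
(mF-\partial_\rho F)/\Theta&=(m+1)(1+cz^2)-(1-cz^2)A(e,N)-2czA(N,N).
\end{align*}
Hence
\begin{equation}\label{eq:Qhigh}
\cQ/\Theta=|A|^2-|Ae|^2+1+c(m+1)z^2-(2-cz^2)A(e,N)+czA(e,e)-2czA(N,N).
\end{equation}
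Choose an orthonormal frame with $e_1=e$ and $N=ze_1+ye_2$, where $y=\sqrt{1-z^2}$. Then
\[
|A|^2-|Ae|^2=\sum_{j\ge2}A_{1j}^2+\sum_{i,j\ge2}A_{ij}^2.
\]
This controls every entry of $A$ except $A_{11}$, which is determined by the trace. So $\cQ/\Theta\ge C^{-1}|A|^2-C$, and \eqref{eq:goal} reduces to $\cQ\ge0$.

If $n=2$, then $c=0$ and $A_{11}=-A_{22}$, so \eqref{eq:Qhigh} becomes
\[
\cQ/\Theta=(A_{12}-y)^2+(A_{22}+z)^2.
\]

If $n\ge4$, then $c=1$. Put $b=\sum_{j\ge3}A_{jj}$, and substitute
\[
A_{11}=z-A_{22}-b,\quad A(e,N)=zA_{11}+yA_{12},\quad A(N,N)=z^2A_{11}+2zyA_{12}+y^2A_{22}
\]
into \eqref{eq:Qhigh}. Completing three squares, we obtain
\begin{align*}
\cQ/\Theta
&\ge A_{12}^2-y(2+3z^2)A_{12}+A_{22}^2+z(3z^2-1)A_{22}+\frac{b^2}{m-1}+z(1+z^2)b+1+mz^2-z^4\\
&\ge1+mz^2-z^4-\tfrac14\Big[(1-z^2)(2+3z^2)^2+z^2(3z^2-1)^2+(m-1)z^2(1+z^2)^2\Big]\\
&=\tfrac14z^2(1-z^2)\big[(m-1)(3+z^2)-5\big].
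\end{align*}
The last expression is nonnegative because $m\ge3$.

Thus Theorem~\ref{thm:trace} applies. As $\delta\to0$, we have $\Theta\uparrow e^{-\rho}s$ and $G\to0$ uniformly. The assertion follows from $e^{-D}\le e^{-\rho}\le1$.
\end{proof}

\subsection{Contradiction argument}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Let $L=e^{C_2D}$, where $C_2=C_2(n)$ is large. Suppose that two points $p_1,p_2$ are more than $2L$ apart, and form the potential $u$ for $p=p_i$.

By Theorem~\ref{thm:high}, Lemma~\ref{lem:agmon} applies to $\di\mu=|\nabla u|\di V$ with $r=1$. Cauchy--Schwarz gives $\mu(B_L)\le\sqrt{IV}$. Since $E\le\mu(U)$ by Lemma~\ref{lem:flux}, we get in particular
\begin{equation}\label{eq:small}
E\le4e^{-L/(8\sqrt K)}\sqrt{IV}.
\end{equation}
Combining \eqref{eq:small} with $I\le Ce^DLE$ yields
\[
\frac IV\le Ce^{2D}L^2e^{-L/(4\sqrt K)}\le\frac{Ce^{2D}K^{3/2}}L.
\]
For large $C_2$ the right side is less than $\frac1{2K}$. Lemma~\ref{lem:flux} now provides, for $i=1,2$, a function with Rayleigh quotient below $\frac1{2K}$ that is supported within distance $L$ of $p_i$. The two supports are disjoint, contrary to Proposition~\ref{prop:gap}. Hence $\diam M\le2L$.
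\end{proof}

\section{The three-dimensional case}\label{sec:three}

\begin{proposition}\label{prop:three}
If $n=3$ and \eqref{eq:norm} holds with $\kappa$ as chosen above, then $\diam M\le e^{CD}$.
\end{proposition}

Together with Proposition~\ref{prop:high}, this proves Theorem~\ref{thm:main}. In this section $m=2$ and $c=0$, so the potential is harmonic.

\subsection{Gradient estimate}
We use the following theorem of Zhang--Zhu \cite[Theorem 1.6]{ZZ}. Let $f$ be a positive harmonic function on a ball $B_{2r}$ in an $\RCD^*(-\lambda,n)$ space, with $\lambda\ge0$. Then for each $\beta\in(0,1)$,
\begin{equation}\label{eq:ZZ}
\sup_{B_r}|\nabla\log f|\le\sqrt{\frac{1+\beta}{1-\beta}(n-1)\lambda}+\frac{C(n)}{r\sqrt{\beta(1-\beta)}}.
\end{equation}
On $M$, harmonicity in this sense includes the Neumann condition.

\begin{lemma}\label{lem:grad}
There is $r$ with $1\le r\le e^{CD}$, independent of $p$ and $L$, such that $|\nabla\log(u+t)|\le2$ on $\Omega'=\{3r<d<L-3r\}$.
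\end{lemma}

\begin{proof}
Balls of radius $2r$ centered in $\Omega'$ lie in $\Omega$. Apply \eqref{eq:ZZ} with $\lambda=2\kappa^2$ and $\beta=(1-\kappa)/4$. The first term is at most $2\kappa(1+2\beta)\le2-(1-\kappa)$. The second is at most $1-\kappa$ if we take $r=C(1-\kappa)^{-3/2}$.
\end{proof}

\subsection{Energy inequality}

\begin{theorem}\label{thm:three}
Let $n=3$. Let $f>0$ be harmonic on an open set $\Omega'$, with $\partial_\nu f=0$ and $|\nabla\log f|\le2$. For every Lipschitz $\eta$ with compact support in $\Omega'$,
\[
\int\eta^2\frac{|\nabla f|^2}f\le K\int|\nabla\eta|^2\frac{|\nabla f|^2}f.
\]
\end{theorem}

\begin{proof}
Put $v=\log f$, $q=\nabla v$, $S=|q|^2$ and $T=\nabla^2v$. Then $\tr T=-S$ and $S\le4$. Decompose
\[
q=xN+w,\qquad w\perp N,\qquad\omega=|w|^2=S-x^2.
\]
Along rays, $\partial_\rho x=T(N,N)$ and $\partial_\rho\omega=2T(N,w)$.

Let $W=e^{-2\rho}f$, so that $\nabla W=W(q-2N)$. Apply \eqref{eq:bochner} to $v$ with the weight $\zeta W$, noting that $\langle\nabla v,\nabla\Delta v\rangle=-2T(q,q)$. This gives hypothesis (a) of Theorem~\ref{thm:trace} for
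\[
\Theta=WS,\qquad Y=W\,Tq,\qquad\cB=W\big(|T|^2-2S-T(q,q)-2T(q,N)\big).
\]
We take $G=0$ and $F=W\Phi$, where
\[
\Phi=\min\{\Phi_1,\Phi_2\},\qquad\Phi_1=4-S,\qquad\Phi_2=x^2(2-x)+\Big(1-\frac{x^2}2\Big)\omega.
\]
We have $\Phi_2\le4S$, and $\Phi_2=S$ on $\partial M$, where $x=0$. So (b) holds. Furthermore
\begin{equation}\label{eq:Qthree}
\cQ/W=|T|^2-2S-T(q,q)-2T(q,N)+(4-x)\Phi-\partial_\rho\Phi.
\end{equation}

We claim that $\Phi\ge0$, and that at almost every point there is a symmetric tensor $T_0$ with
\begin{equation}\label{eq:claim}
|T_0|\le C|q|,\qquad\cQ/W\ge|T-T_0|^2,\qquad|\partial_\rho\Phi|\le C\big(\Phi+|q|\,|T-T_0|\big).
\end{equation}
Since $|\partial_\rho W|\le4W$, these bounds imply (c). Theorem~\ref{thm:trace} and $e^{-2D}\le e^{-2\rho}\le1$ then finish the proof. To prove the claim, note that $\partial_\rho\Phi=\partial_\rho\Phi_i$ almost everywhere on the set $\{\Phi=\Phi_i\}$.

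\textbf{Case I: $\Phi=\Phi_1$.} Here $\Phi\ge0$ and $\partial_\rho\Phi=-2T(q,N)$. Let $T_0=\frac12(q\otimes q-Sg)$. Since $\tr T=-S$, we have $|T|^2-T(q,q)=|T-T_0|^2+\frac12S^2$. So \eqref{eq:Qthree} reads
\[
\cQ/W=|T-T_0|^2+(4-S)\Big(4-x-\frac S2\Big).
\]
The last product is nonnegative, as $S\le4$ and $x\le2$. Also $T_0q=0$, so $|\partial_\rho\Phi|\le2|q|\,|T-T_0|$. This proves \eqref{eq:claim}.

\textbf{Case II: $\Phi=\Phi_2$.} The inequality $\Phi_2\le\Phi_1$ is equivalent to $\frac12(4-x^2)\omega\le(2-x)^2(1+x)$. Together with $S\le4$, it gives
\begin{equation}\label{eq:region}
-1\le x\le2,\qquad\omega\le\frac{2(2-x)(1+x)}{2+x}\le\frac32(2-x).
\end{equation}
It follows that
\begin{equation}\label{eq:lower}
\Phi_2\ge\tfrac12S\quad\text{if }x\le1,\qquad\Phi_2\ge2-x\quad\text{if }x\ge1.
\end{equation}
These bounds are immediate when $x^2\le2$. When $x^2\ge2$, \eqref{eq:region} gives $\Phi_2\ge(2-x)(\frac{x^2}4+\frac32)$. In particular $\Phi\ge0$.

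Next,
\begin{equation}\label{eq:dPhi}
\partial_\rho\Phi_2=(4x-3x^2-x\omega)\,T(N,N)+(2-x^2)\,T(N,w).
\end{equation}
Therefore $T(q,q)+2T(q,N)+\partial_\rho\Phi_2=\langle T,P\rangle$, where
\[
P=(6x-2x^2-x\omega)\,N\otimes N+\Big(2+x-\frac{x^2}2\Big)(N\otimes w+w\otimes N)+w\otimes w.
\]
Put
\[
\theta=S+\tfrac12\tr P=3x+\frac{3-x}2\,\omega,\qquad T_0=\tfrac12P-\tfrac13\theta g.
\]
Then $|T_0|\le C|q|$, and $T-T_0$ is trace-free. Hence \eqref{eq:Qthree} becomes
\[
\cQ/W=|T-T_0|^2+Z,\qquad Z=\tfrac13\theta^2-\tfrac14|P|^2-2S+(4-x)\Phi_2,
\]
where
\[
\tfrac14|P|^2=\Big(3x-x^2-\frac{x\omega}2\Big)^2+\frac\omega2\Big(2+x-\frac{x^2}2\Big)^2+\frac{\omega^2}4.
\]
The coefficients of $1$, $\omega$ and $\omega^2$ in $Z$ are, respectively,
\begin{align*}
3x^2-x^2(3-x)^2-2x^2+(4-x)(2-x)x^2&=0,\\
x(3-x)+x^2(3-x)-\tfrac12\Big(2+x-\frac{x^2}2\Big)^2-2+(4-x)\Big(1-\frac{x^2}2\Big)&=\frac{x^2(4-x^2)}8,\\
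\frac{(3-x)^2}{12}-\frac{x^2}4-\frac14&=\frac{3-3x-x^2}6.
\end{align*}
If $3-3x-x^2\ge0$, then $Z\ge0$. Otherwise $x>0$, and \eqref{eq:region} gives
\[
Z\ge\omega\left[\frac{x^2(4-x^2)}8+\frac{3-3x-x^2}6\cdot\frac{2(2-x)(1+x)}{2+x}\right]
=\frac{\omega(2-x)}{24(2+x)}\big(3x^4+4x^3-20x^2+24\big).
\]
The quartic equals $3(x^2-2)^2+4x^2(x-2)+12$. It is positive for $x\ge0$, since $4x^2(x-2)\ge-\frac{128}{27}$ there. So $Z\ge0$ in all cases.

It remains to bound $\partial_\rho\Phi_2$. Replacing $T$ by $T_0$ in \eqref{eq:dPhi} causes an error of at most $C|q|\,|T-T_0|$. If $x\le1$, the resulting expression is at most $CS$ in absolute value. If $x\ge1$, it is at most $C(2-x)$ in absolute value, by \eqref{eq:region} and
\[
T_0(N,N)=x(2-x)-\frac{3+2x}6\,\omega,\qquad T_0(N,w)=\frac12\Big(2+x-\frac{x^2}2\Big)\omega.
\]
By \eqref{eq:lower}, both bounds are at most $C\Phi_2$. This proves \eqref{eq:claim}.
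\end{proof}

\subsection{Contradiction argument}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Take $r$ from Lemma~\ref{lem:grad}, and let $L=e^{C_2D}$ with $C_2$ so large that $L\ge\max\{20r,8\sqrt K\}$. Suppose that $p_1,p_2$ are more than $2L$ apart, and form the potential $u$ for $p=p_i$.

Theorem~\ref{thm:three} applies to $f=u+t$ on $\Omega'$. So Lemma~\ref{lem:agmon} applies to $\di\mu=(u+t)^{-1}|\nabla u|^2\di V$, whose total mass is $I$. By Lemma~\ref{lem:flux} and Cauchy--Schwarz,
\[
E\le\int_U|\nabla u|\le\sqrt{\mu(U)\,V}\le2e^{-L/(8\sqrt K)}\sqrt{IV}.
\]
Thus \eqref{eq:small} holds. The deduction following \eqref{eq:small} does not use the dimension. For large $C_2$ it again contradicts Proposition~\ref{prop:gap}, and so $\diam M\le2L$.
\end{proof}

\appendix

\section{Trace Poincar\'e inequality}\label{app:trace}

As in \cite[Appendix A]{YZ} and \cite{Sa}, we integrate along rays.

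\begin{lemma}\label{lem:ray}
Assume \eqref{eq:norm}. If $\Psi\ge0$ is radially regular with compact support, then
\[
\int\big(m\kappa\Psi-\partial_\rho\Psi\big)\le\int_{\partial M}\Psi\di\sigma.
\]
\end{lemma}

\begin{proof}
In Fermi coordinates, $\di V=J\di\rho\di\sigma$ with $J=1$ at $\rho=0$. On each ray the function $\mathcal H=-J'/(mJ)$ satisfies $\mathcal H(0)\ge\kappa$ and the Riccati inequality $\mathcal H'\ge\mathcal H^2-\kappa^2$. Hence $\mathcal H\ge\kappa$, and so
\[
(m\kappa\Psi-\Psi')J\le-(\Psi J)'.
\]
Integrate along the ray, discard the nonpositive term at its far end, and integrate over $\partial M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Set
\[
\Lambda=m+C_0,\qquad\tau=\frac{e^{-3\Lambda D}}{16C_0^2},\qquad\varepsilon=\frac\tau4e^{-\Lambda D}.
\]
For $C_1$ large we have $m(C_0+1)(1-\kappa)\le\varepsilon/2$, and in particular $1-\kappa\le\tau/2$. We perturb $F$ to
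\[
\widetilde F=(1-\tau e^{\Lambda\rho})F+\frac\tau2e^{-\Lambda\rho}\Theta.
\]
Since $\rho\le D$, we have $0\le\widetilde F\le(C_0+1)\Theta$. On $\partial M$, (b) gives $\widetilde F\le(1-\frac\tau2)\Theta\le\kappa\Theta$. By (c),
\begin{align*}
m\widetilde F-\partial_\rho\widetilde F
&=mF-\partial_\rho F+\tau e^{\Lambda\rho}\big(C_0F+\partial_\rho F\big)+\frac\tau2e^{-\Lambda\rho}\big((m+\Lambda)\Theta-\partial_\rho\Theta\big)\\
&\ge mF-\partial_\rho F+2\varepsilon\Theta-2C_0\tau e^{\Lambda D}\sqrt{\Theta\cQ}\\
&\ge mF-\partial_\rho F+\tfrac32\varepsilon\Theta-\tfrac12\cQ.
\end{align*}
The last step uses $2C_0^2\tau^2e^{2\Lambda D}=\varepsilon/2$. Since also $m(1-\kappa)\widetilde F\le\frac\varepsilon2\Theta$, we obtain
\[
\cB+G+m\kappa\widetilde F-\partial_\rho\widetilde F\ge\tfrac12\cQ+\varepsilon\Theta.
\]

Now add (a) with $\zeta=\eta^2$ to Lemma~\ref{lem:ray} with $\Psi=\eta^2\widetilde F$. The boundary terms have nonpositive sum, so
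\[
\int\eta^2\big(\tfrac12\cQ+\varepsilon\Theta\big)\le\int\eta^2G+2\int|\eta|\,|\nabla\eta|\big(|Y|+\widetilde F\big).
\]
By (c) and Young's inequality, there is $C'=C'(C_0)$ such that
\[
2|\eta|\,|\nabla\eta|\big(|Y|+\widetilde F\big)\le\eta^2\Big(\tfrac12\cQ+\frac\varepsilon2\Theta\Big)+\frac{C'}\varepsilon|\nabla\eta|^2\Theta.
\]
Absorbing the first term gives the theorem, once $C_1$ is so large that $2\max\{1,C'\}\varepsilon^{-2}\le e^{C_1D}$ for all $D\ge2$.
\end{proof}

\section{Sharpness}\label{app:ex}

\subsection*{The inradius} A horoball in $\mathbb H^n$ is noncompact and has $h=1$. Its quotient by a lattice of the horosphere is still noncompact, although it has compact boundary and finite volume.

\subsection*{The convexity threshold} The tube of radius $R$ about a geodesic of $\mathbb H^n$ is noncompact and has inradius $R$. Its principal curvatures are $\tanh R$, once, and $\coth R$, with multiplicity $n-2$. So Theorem~\ref{thm:main} fails under $h\ge k$ for every $k<1$. For $n\ge3$ the mean curvature of the tube exceeds $n-1$, so a mean curvature bound does not suffice either.

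\subsection*{The diameter} Let $m=n-1\ge3$, and let $b$ be large. Consider the Riemannian AdS--Schwarzschild metric (see \cite{HP} for $n=4$)
\[
g=\frac{\di r^2}{\mathcal V}+\mathcal V\di\phi^2+r^2g_{\mathbb S^{m-1}},\qquad\mathcal V=r^2+1-\tfrac34b^{m-2}r^{2-m}.
\]
Here $r\ge r_0$, where $r_0$ is the positive zero of $\mathcal V$. For a suitable period of $\phi$, this is a smooth metric on $\mathbb R^2\times\mathbb S^{m-1}$ with $\Ric=-mg$.

Let $M=\{r\le b\}$. The principal curvatures of $\partial M$ are
\[
\frac{\sqrt{\mathcal V(b)}}b=\frac{\sqrt{b^2+1/4}}b,\qquad
\frac{\mathcal V'(b)}{2\sqrt{\mathcal V(b)}}=\frac{b^2+\frac38(m-2)}{b\sqrt{b^2+1/4}}.
\]
So $h\ge k:=\sqrt{1+1/(4b^2)}$, and $k-1$ is comparable to $b^{-2}$.

From $r_0^m+r_0^{m-2}=\frac34b^{m-2}$ we see that $r_0$ is comparable to $b^{1-2/m}$. Since $\mathcal V\ge r^2(1-(r_0/r)^m)$, the inradius satisfies
\[
R\le\log(b/r_0)+C\le\tfrac2m\log b+C.
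\]
The projection onto the round sphere of radius $r_0$ is $1$-Lipschitz, so $\diam M\ge\pi r_0$. Consequently
\[
\diam M\ge C^{-1}e^{\frac{n-3}2R},\qquad\diam M\ge C^{-1}(k-1)^{-\frac{n-3}{2(n-1)}},
\]
and both lower bounds tend to infinity with $b$.

\end{document}
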